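\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Inversion of the Cone Transform\\ from an Arbitrary Set of Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cone transform, which models Compton camera data, integrates a function over conical surfaces. Its known inversion formulas need a vertex on almost every hyperplane crossing the region of reconstruction. We remove this requirement and find the condition that replaces it: the logarithm of the distance from a hyperplane to the vertex set must be non-integrable in almost every direction. Under this condition we give an explicit inversion formula in $\R^n$, with no assumption on the support. It applies, for instance, to every vertex set of positive length, however small and wherever located. When the condition fails, some nonzero smooth function has zero data, and no reconstruction is continuous, even under Sobolev bounds of all orders. We also obtain sharp tests in terms of Hausdorff content, construct compactly supported functions invisible from infinite vertex sets, and describe all sets of injectivity that lie on $C^1$ curves.
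\end{abstract}

\section{Introduction}

A Compton camera does not record the direction of an incoming photon. It records a cone of possible directions, whose vertex is the point where the photon was scattered. The measurements are therefore modeled by the \emph{cone transform}, which assigns to a source density $f$ on $\R^n$ its integrals over circular cones. The axis and the opening angle vary freely, but the vertex is confined to the set $U$ occupied by the detectors. This paper asks for which sets $U$ the transform can be inverted.

Terzioglu \cite[Theorem 14 and Remark 15]{T15} showed that the cones with vertex $u$ give explicitly the integral of $f$ over every hyperplane through $u$. Hence $f$ can be reconstructed if every hyperplane crossing its support contains a point of $U$. This is the admissibility condition of \cite{KT16}, a relative of Tuy's condition in cone beam tomography \cite{Tuy}. It excludes a small camera placed to one side of the object.

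Conditions of the same kind appear in the formulas of \cite{Smith,KT17,Pal}, which allow weights on the cones. The formulas for vertices on a hyperplane, a cylinder or a line \cite{Halt,MH,NN} use unbounded sets that meet almost every hyperplane. Recovery of singularities is studied in \cite{Zhang}, and the range has recently been described for convex and planar vertex sets in \cite{TY}. For small vertex sets, the results known to us are uniqueness theorems. Hamaker, Smith, Solmon and Wagner \cite{HSSW} proved that the divergent beam transform of a compactly supported function determines it if there are infinitely many sources kept away from the convex hull of the support. Moon \cite{Moon} proved an analog for cones in $\R^3$ with vertices on a line. Unique continuation from open sets of sources is treated in \cite{JKKP}.

We put no restriction on $U$ or on the support of $f$. Our main result, Theorem \ref{T:main}, says that the cone transform with vertices in $U$ is invertible if and only if
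\begin{equation}\label{E:cond}
\int_\R \log^+\frac{1}{\dist(\{x:x\cdot\omega=s\},U)}\,\frac{ds}{1+s^2}=\infty
\quad\text{for almost every }\omega\in S^{n-1}.
\end{equation}
Invertibility can be understood in either of two equivalent ways. One is injectivity on a Sobolev space of smooth functions. The other is continuous dependence of a Schwartz function on its data under a priori Sobolev bounds. Whenever \eqref{E:cond} holds, $f$ is given by an explicit formula. An arbitrarily short arc satisfies \eqref{E:cond}, and so do some convergent sequences. For subsets of $C^1$ curves, \eqref{E:cond} is also equivalent to plain injectivity on $\Sch(\R^n)$ and on $C_c^\infty(\R^n)$. We show by an example that the equivalence with plain injectivity fails for general sets.

The starting point is an identity of Tuy \cite{Tuy}, extended to weighted cones by Kuchment and Terzioglu \cite{KT17}. We read it as saying that, for each direction $\omega$, the data are the values of a function holomorphic in a half-plane on the boundary set $\omega\cdot U=\{u\cdot\omega:u\in U\}$. The integral in \eqref{E:cond} is then the one in the Beurling--Carleson description of boundary zero sets \cite{Carleson}. Analytic continuation has been used in a related way for the truncated Hilbert transform \cite{DNCK}. The sources of our other tools are named where they are used.

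Section \ref{S:def} contains the definitions and the identity just mentioned. In Section \ref{S:inv} we derive the inversion formula, and in Section \ref{S:nec} we prove that its hypothesis is necessary. Section \ref{S:size} relates \eqref{E:cond} to the size of $U$ and treats compactly supported functions. The technical constructions are collected in Section \ref{S:aux}, and Section \ref{S:rem} states what remains open.

\section{Definitions and Basic Properties}\label{S:def}

Let $n\ge2$ and $k>-1$. For $f\in\Sch=\Sch(\R^n)$, the weighted divergent beam and cone transforms are
\begin{align*}
D^kf(u,\sigma)&=\int_0^\infty f(u+r\sigma)\,r^k\,dr,\\
C^kf(u,\beta,\psi)&=(\sin\psi)^{n-2}\int_{S^{n-1}\cap\beta^\perp}D^kf(u,\beta\cos\psi+\theta\sin\psi)\,d\theta,
\end{align*}
where $u\in\R^n$, $\sigma,\beta\in S^{n-1}$ and $0<\psi<\pi$. Thus $C^kf$ is the surface integral of $f(x)|x-u|^{k-n+2}$ over the cone with vertex $u$, axis $\beta$ and opening angle $\psi$. The transform of \cite{T15} is $C=C^{n-2}$. For every smooth function $h$ on $[-1,1]$,
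\begin{equation}\label{E:CD}
\int_0^\pi C^kf(u,\beta,\psi)h(\cos\psi)\,d\psi=\int_{S^{n-1}}D^kf(u,\sigma)h(\sigma\cdot\beta)\,d\sigma .
\end{equation}
Let $Z_l(\sigma\cdot\beta)$ be the kernel of the orthogonal projection onto spherical harmonics of degree $l$. Taking $h=Z_l$ shows that $C^kf(u,\cdot,\cdot)$ and $D^kf(u,\cdot)$ determine each other. We call $C^kf(u,\cdot,\cdot)$, $u\in U$, the \emph{data of $f$ on $U$}. The set $U$ is always nonempty.

Unless stated otherwise, we assume $-1<k<n-1$ and put $a=n-1-k\in(0,n)$. We write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. Let $\X$ be the space of functions $f\in L^2(\R^n)$ such that
$$\|f\|_m^2=\int_{\R^n}|\hat f(\xi)|^2|\xi|^{-k-1}(1+|\xi|)^{2m}d\xi<\infty,\qquad m=0,1,2,\dots$$
Its elements are smooth and bounded, and $\Sch$ is dense in it. For $k=n-2$, the condition means that the Radon transform $Rf(\omega,s)$ and all its derivatives in $s$ are square integrable. For $f\in\X$ and $\im z\ge0$, define
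$$F(\omega,z)=\int_0^\infty\hat f(t\omega)\,t^{a-1}e^{itz}dt,\qquad g_u(\omega)=F(\omega,u\cdot\omega),$$
$$B(\omega)=\int_0^\infty|\hat f(t\omega)|\,t^{a-1}(1+t)\,dt .$$
The Cauchy--Schwarz inequality gives $\|B\|_{L^2(S^{n-1})}\le C\|f\|_n$. If $B(\omega)<\infty$, then $F(\omega,\cdot)$ is holomorphic in the upper half-plane, and $|F|,|\partial_zF|\le B(\omega)$ on its closure.

Let $T$ be the operator on $S^{n-1}$ that multiplies spherical harmonics of degree $l$ by
$$\gamma_l=\frac{i^l}{2^{a}\pi^{n/2}}\,\frac{\Gamma(\frac{l+k+1}{2})}{\Gamma(\frac{l+a}{2})}.$$
Both $\gamma_l$ and $1/\gamma_l$ grow at most polynomially, so $T$ is an automorphism of the smooth functions and of the distributions on the sphere. The next lemma is essentially contained in \cite[Section 3]{KT17}. We include a proof to fix the constants.

\begin{lemma}\label{L:vertex}
Let $f\in\Sch$ and $u\in\R^n$. Then $D^kf(u,\cdot)=Tg_u$, and
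\begin{equation}\label{E:g}
g_u(\omega)=\Gamma(a)\lim_{\eps\downarrow0}\int_0^\pi\frac{C^kf(u,\omega,\psi)}{(\eps+i\cos\psi)^a}\,d\psi .
\end{equation}
In particular, for $k=n-2$,
$$g_u(\omega)=\pi\,Cf(u,\omega,\pi/2)-i\,\mathrm{p.v.}\!\int_0^\pi\frac{Cf(u,\omega,\psi)}{\cos\psi}\,d\psi .$$
\end{lemma}

\begin{proof}
By translation, we may take $u=0$. Let $Y$ be a spherical harmonic of degree $l$. The inverse Fourier transform of $|x|^{-a}Y(x/|x|)$ is $\gamma_l|\xi|^{a-n}Y(\xi/|\xi|)$ \cite[Chapter IV, Theorem 4.1]{SW}. Therefore
$$\int_{S^{n-1}}D^kf(0,\sigma)Y(\sigma)\,d\sigma=\int_{\R^n}f(x)|x|^{-a}Y(x/|x|)\,dx=\gamma_l\int_{S^{n-1}}g_0Y\,d\omega,$$
which is the first claim.

Next, put $J(r,\eps)=\int_{S^{n-1}}f(r\sigma)(\eps+i\sigma\cdot\omega)^{-a}d\sigma$. The integral in \eqref{E:g} equals $\int_0^\infty r^kJ(r,\eps)\,dr$ by \eqref{E:CD}, while
$$F(\omega,i\eps)=\Gamma(a)\int_{\R^n}\frac{f(x)\,dx}{(\eps+ix\cdot\omega)^{a}}=\Gamma(a)\int_0^\infty r^kJ(r,\eps/r)\,dr .$$
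The function $\sigma\mapsto\sigma\cdot\omega$ has no critical point on its zero set. Hence the distributions $(\eps+i\sigma\cdot\omega)^{-a}$, $\eps>0$, form a bounded family and converge as $\eps\to0$. So $J(r,0+)$ exists, and $|J(r,\eps)|\le C_N(1+r)^{-N}$ for every $N$. By dominated convergence, the two integrals in $r$ have the same limit.
\end{proof}

Since $\|g_u\|_{L^2}\le C\|f\|_n$, the transforms extend by continuity to $f\in\X$. Namely, $D^kf(u,\cdot)$ is the distribution $Tg_u$, and $C^kf(u,\beta,\cdot)$ is defined by \eqref{E:CD}. For such $f$, formula \eqref{E:g} is replaced by the series
\begin{equation}\label{E:gseries}
g_u(\omega)=\sum_{l=0}^\infty\frac1{\gamma_l}\int_0^\pi C^kf(u,\omega,\psi)Z_l(\cos\psi)\,d\psi,
\end{equation}
which converges in $L^2(S^{n-1})$. In particular, the data at $u$ vanish if and only if $g_u=0$ almost everywhere.

\section{Inversion from a Set of Vertices}\label{S:inv}

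For $U\subset\R^n$, let
$$d(\omega,s)=\min\{1,\dist(s,\omega\cdot U)\},\qquad \Lambda(\omega)=\int_\R\log\frac1{d(\omega,s)}\,d\mu(s),$$
where $d\mu=ds/(1+s^2)$. This is the integral in \eqref{E:cond}. Splitting the range of $d$ dyadically, we get
\begin{equation}\label{E:dyadic}
\sum_{j\ge1}\mu\{s:d(\omega,s)\le2^{-j}\}\le\frac{\Lambda(\omega)}{\log2}\le\pi+\sum_{j\ge1}\mu\{s:d(\omega,s)\le2^{-j}\}.
\end{equation}

\begin{definition}
The set $U$ is \emph{complete} if $\Lambda(\omega)=\infty$ for almost every $\omega\in S^{n-1}$.
\end{definition}

We recover $F$ by a formula of Carleman--Goluzin--Krylov type; see \cite{VGH,Bart} for such formulas in classes of smooth analytic functions. The missing boundary values are replaced by nearby measured ones, and the resulting error is damped by an outer function.

For $0<\eps<1$, put $d_\eps=\max\{d,\eps\}$ and define $\Lambda_\eps$ in the same way as $\Lambda$, with $d_\eps$ in place of $d$. Let
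$$O_\eps(\omega,z)=\exp\left(\frac1{\pi i}\int_\R\frac{1+sz}{s-z}\log\frac1{d_\eps(\omega,s)}\,d\mu(s)\right),\qquad \im z>0 .$$
This bounded holomorphic function is independent of $f$. Its boundary values have modulus $1/d_\eps$ almost everywhere.

Fix a dense sequence $u_1,u_2,\dots$ in $U$. Set $G_\eps(\omega,s)=g_{u_j}(\omega)$, where $j$ is the first index with $|s-u_j\cdot\omega|<2d_\eps(\omega,s)$, and set $G_\eps(\omega,s)=0$ if there is no such index. By \eqref{E:g} or \eqref{E:gseries}, the function
\begin{equation}\label{E:Feps}
F_\eps(\omega,z)=\frac1{2\pi i}\int_\R\frac{O_\eps(\omega,s)}{O_\eps(\omega,z)}\,\frac{z+i}{s+i}\,\frac{G_\eps(\omega,s)}{s-z}\,ds
\end{equation}
is computed from the data on $U$.

\begin{theorem}\label{T:inv}
Let $U\subset\R^n$ and $f\in\X$; in particular, $f$ may be any Schwartz function.
\begin{enumerate}
\item If $B(\omega)<\infty$ and $y=\im z>0$, then
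\begin{equation}\label{E:error}
|F(\omega,z)-F_\eps(\omega,z)|\le\frac{|z+i|}{\sqrt y}\,B(\omega)\exp\left(-\frac{y\,\Lambda_\eps(\omega)}{\pi(1+|z|^2)}\right).
\end{equation}
\item If $U$ is complete, then for every $x\in\R^n$,
\begin{equation}\label{E:inv}
f(x)=\frac1{(2\pi)^n}\lim_{y\downarrow0}\int_{S^{n-1}}\Big[(-i\partial_z)^{k+1}\lim_{\eps\downarrow0}F_\eps\Big](\omega,x\cdot\omega+iy)\,d\omega .
\end{equation}
For noninteger $k$, the operator $(-i\partial_z)^{k+1}$ is the Fourier multiplier taking $e^{itz}$ to $t^{k+1}e^{itz}$, $t>0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:inv}\indent
\begin{enumerate}
\item If $U$ is connected and has more than one point, then $\omega\cdot U$ is a nondegenerate interval for almost every $\omega$. So $U$ is complete, and the right side of \eqref{E:error} is bounded by a constant times a positive power of $\eps$. Every set admissible for an open region is complete for the same reason.
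\item For $k=n-2$ we have $2\pi Rf(\omega,s)=F(\omega,s)+F(-\omega,-s)$. Thus we obtain the Radon transform also on the hyperplanes that miss $U$, which \cite[Theorem 14]{T15} does not reach.
\item One opening angle is enough. By the Funk--Hecke formula, the degree $l$ component of $C^kf(u,\cdot,\psi)$ is $|S^{n-2}|(\sin\psi)^{n-2}Z_l(\cos\psi)/Z_l(1)$ times that of $D^kf(u,\cdot)$. Hence any single $\psi$ outside a countable set determines $g_u$.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:inv}]
We suppress $\omega$. If the index $j$ in the definition of $G_\eps(s)$ exists, then
$$|F(s)-G_\eps(s)|=|F(s)-F(u_j\cdot\omega)|\le2Bd_\eps(s).$$
If it does not, then $d(s)=1$ and $|F(s)-G_\eps(s)|\le B$. Thus $|O_\eps||F-G_\eps|\le2B$ almost everywhere on $\R$.

The function $O_\eps F/(z+i)$ is in the Hardy space $H^2$. By Cauchy's formula, the right side of \eqref{E:Feps} equals $F(z)$ if $G_\eps$ is replaced by $F$. Subtracting and using the Cauchy--Schwarz inequality, we obtain
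$$|F(z)-F_\eps(z)|\le\frac{B\,|z+i|}{\pi|O_\eps(z)|}\int_\R\frac{ds}{|s+i||s-z|}\le\frac{B\,|z+i|}{\sqrt y\,|O_\eps(z)|}.$$
Since $|s-z|^2\le(1+s^2)(1+|z|^2)$,
$$\log|O_\eps(z)|=\frac1\pi\int_\R\frac{y}{|s-z|^2}\log\frac1{d_\eps(s)}\,ds\ge\frac{y\,\Lambda_\eps}{\pi(1+|z|^2)} .$$
This proves \eqref{E:error}.

By monotone convergence, $\Lambda_\eps\to\Lambda$. So if $U$ is complete, then $F_\eps(\omega,\cdot)\to F(\omega,\cdot)$ locally uniformly for almost every $\omega$. As $a+k=n-1$, the integral in \eqref{E:inv} equals $\int\hat f(\xi)e^{ix\cdot\xi-y|\xi|}d\xi$, and \eqref{E:inv} follows.
\end{proof}

For larger weights the integral defining $F$ may diverge, but uniqueness persists. The proof is in Section \ref{SS:large}.

\begin{prop}\label{P:large}
Let $k\ge n-1$ and let $U$ be complete. If $f\in\Sch$ has zero data on $U$, then $f=0$.
\end{prop}

\section{A Necessary and Sufficient Condition for Inversion}\label{S:nec}

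We now show that the hypothesis of Theorem \ref{T:inv} cannot be weakened.

\begin{theorem}\label{T:main}
Let $n\ge2$ and $-1<k<n-1$. For any nonempty $U\subset\R^n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $U$ is complete.
\item[(ii)] Every $f\in\X$ is determined by its data on $U$.
\item[(iii)] If a sequence $f_j\in\Sch$ is bounded in each norm $\|\cdot\|_m$, and
$$\sup_{\beta,\psi}|C^kf_j(u,\beta,\psi)|\to0\quad\text{for every }u\in U,$$
then $f_j\to0$ pointwise.
\end{enumerate}
When these conditions hold, $f$ is given by \eqref{E:inv}.
\end{theorem}

The proof uses the following statement, established in Section \ref{SS:flat}.

\begin{prop}\label{P:flat}
If $U$ is not complete, there is a measurable function $\Phi$ on $S^{n-1}\times\R$, not almost everywhere zero, such that each $\Phi(\omega,\cdot)$ is smooth, has Fourier transform supported in $[1,\infty)$, and satisfies
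\begin{equation}\label{E:flat}
|\partial_s^m\Phi(\omega,s)|\le C_{m,N}\,d(\omega,s)^N(1+|s|)^{-N}
\end{equation}
for all $m\ge0$ and $N\ge1$, with constants independent of $\omega$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}]
Theorem \ref{T:inv} shows that (i) implies (ii) and \eqref{E:inv}.

Assume (ii), and let $f_j$ be as in (iii). Every subsequence has a further subsequence that converges weakly, for each of the Hilbert norms $\|\cdot\|_m$, to some $f\in\X$. The functionals \eqref{E:CD} are continuous on $\X$, so $f$ has zero data on $U$. Hence $f=0$. Point evaluations are also continuous on $\X$, and (iii) follows.

Finally, suppose that (i) fails. Write the function of Proposition \ref{P:flat} as
$$\Phi(\omega,s)=\int_1^\infty\phi(\omega,t)e^{its}dt .$$
The functions $\phi(\omega,\cdot)$ vanish for $t\le1$ and form a bounded set in $\Sch(\R)$. So $\hat f(t\omega)=t^{1-a}\phi(\omega,t)$ defines a nonzero $f\in\X$ with $F=\Phi$. By \eqref{E:flat}, its data on $U$ vanish.

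To contradict (iii), we smooth $f$ in the angular frequency variable. Let $\chi\ge0$ be a smooth radial function supported in the unit ball, with $\chi(0)>0$. Let $\chi_\delta(\omega,\omega')$ be $\chi((\omega-\omega')/\delta)$, normalized to have integral one over the sphere. Put
$$\hat f_\delta(t\omega)=\int_{S^{n-1}}\chi_\delta(\omega,\omega')\hat f(t\omega')\,d\omega' .$$
Then $f_\delta\in\Sch$, and $f_\delta\to f$ in $\X$ as $\delta\to0$. The function $g_u$ that corresponds to $f_\delta$ is
$$g_u^\delta(\omega)=\int_{S^{n-1}}\chi_\delta(\omega,\omega')\Phi(\omega',u\cdot\omega)\,d\omega' .$$
If $u\in U$, then $d(\omega',u\cdot\omega)\le|u|\delta$ on the support of $\chi_\delta$. By \eqref{E:flat}, the derivatives of $g_u^\delta$ of order $m$ are $O(\delta^{N-m})$ for every $N$. Therefore $D^kf_\delta(u,\cdot)=Tg_u^\delta$ tends to zero uniformly, and so does $C^kf_\delta(u,\cdot,\cdot)$. Since $f_\delta\to f\ne0$ pointwise, (iii) fails.
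\end{proof}

\section{Relation of Invertibility with the Size of the Vertex Set}\label{S:size}

Let $U$ be bounded and $j\ge1$. Denote by $N_j$ the number of half-open dyadic cubes of side $2^{-j}$ that meet $U$. Denote by $M_j$ the least sum of side lengths in a cover of $U$ by dyadic cubes with sides between $2^{-j}$ and $1$. Thus $M_j$ is the one-dimensional Hausdorff content of $U$ at resolution $2^{-j}$, and $M_j\le2^{-j}N_j$.

\begin{theorem}\label{T:size}
Let $U\subset\R^n$ be bounded.
\begin{enumerate}
\item If $\sum_jM_j/j=\infty$, then $U$ is complete.
\item If $\sum_jM_j<\infty$, then for every $k>-1$ and $\eta>0$ there is a nonzero $f\in C_c^\infty(\R^n)$, supported within distance $\eta$ of the convex hull of $U$, such that $D^kf(u,\cdot)=0$ and $C^kf(u,\cdot,\cdot)=0$ for all $u\in U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 2 is proved in Section \ref{SS:ghost}. Part 1 follows from Frostman's construction and Mattila's energy estimate for projections \cite{Mattila}, which we repeat in the form needed.

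Fix $t=2^{-j}$. In each dyadic cube of side $t$ that meets $U$, place mass $t$ at a point of $U$. Then go through the side lengths $2t,4t,\dots,1$. Whenever the mass of a cube exceeds its side, scale the measure in that cube down to equality. Call the resulting measure $\nu$. The cubes of side at least $t$ and at most $1$ whose mass equals their side cover $U$, and the maximal ones are disjoint, so $\nu(U)\ge M_j$. Also, every ball of radius $r\ge t$ has mass at most $Cr$, with $C$ independent of $j$.

The function $h(\omega,s)=\nu\{x:|x\cdot\omega-s|\le t\}$ vanishes where $d(\omega,s)>t$, and $\int h\,ds=2t\nu(U)$. The set of $\omega$ with $|(x-x')\cdot\omega|\le2t$ has measure at most $C\min\{1,t/|x-x'|\}$. Summing over dyadic annuli, we get
$$\iint h^2\,ds\,d\omega\le Ct\iint\min\Big\{1,\frac{t}{|x-x'|}\Big\}\,d\nu(x)\,d\nu(x')\le Cjt^2\nu(U).$$
For any measurable $W\subset S^{n-1}$, the Cauchy--Schwarz inequality on $W\times\R$ now gives
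$$\int_W\mu\{s:d(\omega,s)\le2^{-j}\}\,d\omega\ge c\,|W|^2M_j/j .$$
Here we used that $\mu$ is comparable to Lebesgue measure on bounded sets. By \eqref{E:dyadic}, $\int_W\Lambda\,d\omega=\infty$ whenever $|W|>0$. Hence each set $\{\Lambda\le N\}$ is null.
\end{proof}

\begin{corollary}
If the closure of $U$ has positive one-dimensional Hausdorff measure, then \eqref{E:inv} holds. If $U$ is bounded and has upper box dimension less than one, then some nonzero $f\in C_c^\infty(\R^n)$ has zero data on $U$.
\end{corollary}

\begin{proof}
In the first case, $\inf_jM_j>0$ for the part of $U$ in a large ball. In the second, $2^{-j}N_j$ decays geometrically.
\end{proof}

In particular, the theorem of \cite{HSSW} that infinitely many sources suffice does not survive when the sources may lie in the convex hull of the support. On curves, there is no gap between the positive and negative results.

\begin{theorem}\label{T:curves}
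Let $k>-1$, and let $U$ be contained in finitely many compact regular $C^1$ arcs. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_j2^{-j}N_j=\infty$.
\item[(ii)] $U$ is complete.
\item[(iii)] Every $f\in\Sch$ is determined by its data on $U$.
\item[(iv)] Every $f\in C_c^\infty(\R^n)$ is determined by its data on $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{T:inv} and Proposition \ref{P:large}, (ii) implies (iii). Clearly (iii) implies (iv), and (iv) implies (i) by Theorem \ref{T:size}(2).

Assume (i). The numbers $N_j$ are subadditive in $U$. By repeated bisection, we find an arc $\gamma$ and a parameter $t_0$ such that the series diverges for $U\cap\gamma(I)$, for every neighborhood $I$ of $t_0$. Suppose that $\omega\cdot\gamma'(t_0)\ne0$. If $I$ is small, then $|(x-x')\cdot\omega|\ge c|x-x'|$ on $\gamma(I)$. A set that meets $N$ dyadic cubes of side $2^{-j}$ contains at least $2^{-n}N$ points that are $2^{-j}$-separated. Hence
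$$\mu\{s:d(\omega,s)\le2^{-j}\}\ge c'\,2^{-j}N_j(U\cap\gamma(I)),$$
and $\Lambda(\omega)=\infty$ by \eqref{E:dyadic}.
\end{proof}

For example, the sequence $U=\{(\log m)^{-p}e_1:m\ge2\}$, $p>0$, has $2^{-j}N_j\asymp j^{-p}$. It is thus a set of injectivity exactly when $p\le1$.

Theorem \ref{T:curves} shows that the test in Theorem \ref{T:size}(2) is exact on curves. The next proposition shows that the test in Theorem \ref{T:size}(1) is sharp as well, and that plain injectivity on $\Sch$ cannot be added to the list in Theorem \ref{T:main}. It is proved in Section \ref{SS:ex}.

\begin{prop}\label{P:ex}\indent
\begin{enumerate}
\item If $1\ge m_1\ge m_2\ge\dots>0$ and $\sum_jm_j/j<\infty$, then there is a compact $U\subset\R^n$ with $M_j\ge cm_j$ for all $j$, where $c>0$, and with $\Lambda$ bounded.
\item There is a countable compact $U\subset\R^2$ such that $\Lambda$ is bounded, and yet every $f\in\Sch(\R^2)$ is determined by its data on $U$.
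\end{enumerate}
\end{prop}

\section{Proofs of the Auxiliary Statements}\label{S:aux}

\subsection{A Lemma on Flat Functions}

\begin{lemma}\label{L:flat}
Let $d:\R^p\to[0,1]$ be Lipschitz, and let $0\le\lambda_j\to\infty$. Suppose that $\Psi$ is smooth on $\{d>0\}$ and satisfies there
$$|\partial^\alpha\Psi(\zeta)|\le C_\alpha\Big(\frac{1+|\zeta|}{d(\zeta)}\Big)^{|\alpha|+2},\qquad \re\Psi(\zeta)\ge c\sum_{j\ge1:\ 2^{-j}>d(\zeta)}\lambda_j,$$
with $c>0$. Then $e^{-\Psi}$, extended by zero, is smooth on $\R^p$, and
$$|\partial^\alpha e^{-\Psi}|\le C_{\alpha,N}(1+|\zeta|)^{3|\alpha|}d^N\quad\text{for all }\alpha\text{ and }N.$$
The constants $C_{\alpha,N}$ depend only on the constants in the hypotheses and on $(\lambda_j)$.
\end{lemma}

\begin{proof}
Since $\lambda_j\to\infty$, we have $|e^{-\Psi}|\le C_Nd^N$ for every $N$. The chain rule then gives the estimate on $\{d>0\}$. Each derivative, extended by zero, is locally $O(d^2)$. It is therefore differentiable, with zero differential, at the points of $\{d=0\}$. Smoothness follows by induction.
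\end{proof}

\subsection{Proof of Proposition \ref{P:flat}}\label{SS:flat}

For a single direction, this is the known fact that a Beurling--Carleson set is the zero set of an analytic function smooth up to the boundary \cite{TW,Kor}. We use a sum of simple fractions in the manner of Korenblum, and keep the bounds uniform in $\omega$.

Let $\mathcal I_j(\omega)$ be the family of dyadic intervals $I$ of length $2^{-j}$ that contain one of the points $u_1\cdot\omega,u_2\cdot\omega,\dots$, and let $c_I$ be the center of $I$. The measurable functions
$$b_j(\omega)=\sum_{I\in\mathcal I_j(\omega)}\frac{|I|}{1+c_I^2}$$
satisfy $b_j(\omega)\le C\mu\{s:d(\omega,s)\le2^{-j}\}$. By \eqref{E:dyadic} and Egorov's theorem, $\sum b_j$ converges uniformly on a set $W\subset\{\Lambda<\infty\}$ of positive measure. Choose $1\le\lambda_j\to\infty$ so that $\sum\lambda_jb_j$ is bounded on $W$.

For $\omega\in W$ and $\im z\ge0$, put $w_I(z)=|I|-i(z-c_I)$ and
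$$\Psi(\omega,z)=\sum_{j\ge1}\lambda_j\sum_{I\in\mathcal I_j(\omega)}\left(\frac{|I|}{w_I(z)}-i\im\frac{|I|}{w_I(i)}\right).$$
Let $\rho=\min\{1,\dist(z,\omega\cdot U)\}$. Then
$$|w_I(z)|\ge\max\{\rho/2,|z-c_I|\}\ge\frac{\rho\,(1+|c_I|)}{4(1+|z|)} .$$
The expression in parentheses in the definition of $\Psi$ equals
$$\frac{|I|(1+iz)}{w_I(z)w_I(i)}+\re\frac{|I|}{w_I(i)},\qquad\text{where } w_I(i)=1+|I|+ic_I,$$
and its derivative of order $m\ge1$ has modulus $m!\,|I|\,|w_I(z)|^{-m-1}$. So the series and its derivatives converge locally uniformly where $\rho>0$, and
$$|\partial_z^m\Psi|\le C_m\big((1+|z|)/\rho\big)^{m+2},\qquad m\ge0,$$
uniformly in $\omega\in W$.

Every term of the series has nonnegative real part. If $s\in\R$ and $d(\omega,s)<2^{-j}$, then some $I\in\mathcal I_j(\omega)$ has $|s-c_I|\le\frac32|I|$, and for this interval $\re(|I|/w_I(s))\ge\frac14$. Thus Lemma \ref{L:flat} applies on the real line, uniformly in $\omega\in W$.

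Take a nonzero $q\in\Sch(\R)$ with Fourier transform supported in $[1,2]$. Put $\Phi=qe^{-\Psi}$ for $\omega\in W$ and $\Phi=0$ otherwise. Then \eqref{E:flat} holds. For $\omega\in W$ the set $\{s:d(\omega,s)=0\}$ is null. So $\Phi(\omega,\cdot)\not\equiv0$, and $e^{-is}\Phi(\omega,s)$ is the boundary value of the $H^2$ function $e^{-iz}q(z)e^{-\Psi(\omega,z)}$. The Paley--Wiener theorem gives the claim about the Fourier transform. \qed

\subsection{Proof of Theorem \ref{T:size}(2)}\label{SS:ghost}

We first construct a function on $\R^{n+1}$, supported in a cone, whose integrals vanish over all lines with directions $(u,1)$, $u\in U$. We then project it radially onto $\R^n$.

Let $K$ be the closed $\eta$-neighborhood of the convex hull of $U$. Write $\tilde v=(v,1)$, and let
$$V=\{t\tilde v:v\in K,\ t\ge0\},\qquad L_v(\zeta)=i\,\zeta\cdot\tilde v,\qquad\zeta=(\xi,\tau)\in\mathbb C^{n+1}.$$
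Let $\mathcal T$ be the tube where $\re L_v>0$ for all $v\in K$. The Hardy space $H^2(\mathcal T)$ consists of the Fourier transforms of $L^2$ functions supported in the convex cone $V$ \cite[Chapter III, Theorem 3.1]{SW}. For real $\zeta$, put $d(\zeta)=\min\{1,\inf_{u\in U}|\zeta\cdot\tilde u|\}$. This function is Lipschitz, because $U$ is bounded.

\medskip\noindent\emph{Step 1: a function attached to one cube.}
For $u\in U$ and $0<r\le1$, define, with principal square roots,
$$\rho_u=\sum_{m=1}^n(1+L_{u+\eta e_m})^{1/2}(1+L_{u-\eta e_m})^{1/2},\qquad h_{u,r}=\frac{r\rho_u}{r\rho_u+L_u}.$$
For $w_1,w_2$ in the right half-plane, $\re(w_1^{1/2}w_2^{1/2})\ge(\re w_1\re w_2)^{1/2}$. Hence $\re\rho_u\ge1$ on $\overline{\mathcal T}$. So $h_{u,r}$ is holomorphic in $\mathcal T$, continuous on $\overline{\mathcal T}$, and $O(1+|\zeta|)$ there.

Let $\zeta$ be real and $p=\zeta\cdot\tilde u$. Then $L_u=ip$, and the terms of $\rho_u$ are $((1+ip)^2+\eta^2\xi_m^2)^{1/2}$. Their imaginary parts have the sign of $p$. Therefore $w=L_u/(r\rho_u)$ has $\re w\ge0$. Since $h_{u,r}=1/(1+w)$, we obtain on $\R^{n+1}$
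\begin{equation}\label{E:h}
|h_{u,r}|\le1,\qquad\re h_{u,r}\ge(1+|w|)^{-2},\qquad|r\rho_u+L_u|\ge|p|\ge d(\zeta).
\end{equation}
The Phragm\'en--Lindel\"of principle, applied in the half-planes $\{\re\zeta+z\im\zeta:\im z>0\}$ with $\zeta\in\mathcal T$, shows that $h_{u,r}$ is bounded in $\mathcal T$.

On $\R^{n+1}$, the functions $\rho_u$, $L_u$ and each of their derivatives are $O(1+|\zeta|)$, uniformly in $u\in U$. By the last inequality in \eqref{E:h},
\begin{equation}\label{E:hder}
|\partial^\alpha h_{u,r}(\zeta)|\le C_\alpha\,r\,\big((1+|\zeta|)/d(\zeta)\big)^{|\alpha|+1}.
\end{equation}
Moreover, there are $r_0,c>0$, depending only on $n$ and $\eta$, such that for $r\le r_0$
\begin{equation}\label{E:hlow}
\re h_{u,r}(\zeta)\ge c\quad\text{if }|\zeta\cdot\tilde v|\le r\text{ for some }v\text{ with }|v-u|\le\sqrt n\,r .
\end{equation}
Indeed, in this case $|p|\le r(1+\sqrt n|\xi|)$. For small $r$ it follows that
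$$\re\rho_u\ge(1-p^2+\eta^2|\xi|^2/n)^{1/2}\ge c'(1+|\xi|).$$
So $w$ is bounded, and \eqref{E:hlow} follows from \eqref{E:h}.

\medskip\noindent\emph{Step 2: a function supported in $V$.}
Let $\mathcal Q_j$ be a cover of $U$ that attains $M_j$. For $Q\in\mathcal Q_j$, let $r_Q$ be its side, and choose $u_Q\in Q\cap U$. We have $2^{-j}\le r_Q\le M_j$ and $M_j\to0$. Choose $0\le\lambda_j\to\infty$ with $\sum\lambda_jM_j<\infty$, and with $\lambda_j=0$ whenever $M_j>r_0$. Put
$$\Psi=\sum_j\lambda_j\sum_{Q\in\mathcal Q_j}h_{u_Q,r_Q}.$$
If $d(\zeta)<2^{-j}$, then $|\zeta\cdot\tilde v|<2^{-j}$ for some $v\in U$. Applying \eqref{E:hlow} to the cube that contains $v$, we see that the $j$th term has real part at least $c\lambda_j$. Together with \eqref{E:hder}, this verifies the hypotheses of Lemma \ref{L:flat}.

Take $\varphi\in C_c^\infty(\R^{n+1})$ supported in $V$, with $\hat\varphi(0)\ne0$. By the lemma, $\hat G=\hat\varphi e^{-\Psi}$ defines a function $G\in\Sch(\R^{n+1})$. It is nonzero, since $d(0,\tau)>0$ for $\tau\ne0$. Let $\Psi_J$ be the partial sums of $\Psi$. The functions $\hat\varphi e^{-\Psi_J}$ belong to $H^2(\mathcal T)$. On $\R^{n+1}$ they are dominated by $|\hat\varphi|$ and converge pointwise to $\hat G$. Hence $G$ is supported in $V$. For $u\in U$, the function $\hat G$ vanishes on $\tilde u^\perp$, so
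\begin{equation}\label{E:lines}
\int_\R G(X+t\tilde u)\,dt=0\qquad\text{for all }X\in\R^{n+1},\ u\in U .
\end{equation}

There are, however, an interior point $v$ of $K$ and a point $X$ such that $\int G(X+t\tilde v)\,dt\ne0$. Otherwise $\hat G(\xi,-v\cdot\xi)=0$ for all interior points $v$, and so $\hat G(\xi,\cdot)$ vanishes on an interval for every $\xi\ne0$. This function extends boundedly and holomorphically to the lower half-plane, so we would get $G=0$.

\medskip\noindent\emph{Step 3: projection onto $\R^n$.}
Take such $v$ and $X$. For large $t_0$, the point $Y=t_0\tilde v-X$ lies in $V$. Define
$$f(x)=\int_0^\infty G(t\tilde x-Y)\,t^{k+1}dt .$$
The function $G(\cdot-Y)$ is supported in $V+Y\subset V$, so $f$ is smooth and supported in $K$. As $t_0\to\infty$, we have $t_0^{-k-1}f(v)\to\int G(X+t\tilde v)\,dt\ne0$. We fix $t_0$ so that $f\ne0$.

For $u\in U$, the substitution $s=tr$ in the absolutely convergent integral defining $D^kf$ gives
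$$D^kf(u,\sigma)=\int_0^\infty s^k\int_0^\infty G\big(t\tilde u+(s\sigma,0)-Y\big)\,dt\,ds .$$
The inner integrand vanishes for $t<0$. Hence the inner integral is zero by \eqref{E:lines}. \qed

\subsection{Proof of Proposition \ref{P:ex}}\label{SS:ex}

Both examples adapt the digit construction of small Kakeya sets in \cite{Keich}. Given bounded vectors $v_i$ and a positive nonincreasing sequence $m_i$, let
$$E=\Big\{\sum_{i\ge1}b_i2^{-i}m_iv_i:\ b_i\in\{0,1\}\Big\}.$$
Fixing the first $p-1$ digits and summing over the others gives the following fact.
\begin{quote}
$(*)$ If $|v_i\cdot\omega|\le h(1+i-p)$ for all $i\ge p$, then $\omega\cdot E$ is covered by $2^{p-1}$ intervals of total length at most $2hm_p$.
\end{quote}

\noindent\emph{Part 1.} Take $v_i=(\cos\theta_i,\sin\theta_i,0,\dots,0)$ with $\theta_i=\pi\log_2i$, and let $U=E$. We have $\theta_{2j}-\theta_j=\pi$, and $\theta_{i+1}-\theta_i\le5/j$ for $i\ge j$. So for every $\omega$ and $j$, the hypothesis of $(*)$ holds with $h=5/j$ and some $p\in[j,2j]$. Hence
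$$\mu\{s:d(\omega,s)\le2^{-3j}\}\le2^{-j}+10m_j/j,$$
and $\Lambda$ is bounded by \eqref{E:dyadic}.

Let $a_i=2^{-i}m_i$, and let $\nu$ be the probability measure on $U$ given by independent fair digits. Since $a_{i+1}\le a_i/2$, the $2^i$ partial sums of length $i$ are $a_i$-separated, and the remainders have norm at most $a_i$. So a cube of side at most $a_i$ has mass at most $C2^{-i}$. Given a cube of side $r\in[2^{-j},1]$, let $i\le j$ be the first index with $a_i\le r$. The mass of this cube is at most $C'2^{-i}\le C'r/m_j$. Summing over a cover gives $M_j\ge m_j/C'$.

\medskip\noindent\emph{Part 2.} For $A\subset\R^2$, let $\mathcal N(\omega\cdot A,t)$ be the least number of closed intervals of length $t$ that cover $\omega\cdot A$. Then
\begin{equation}\label{E:cover}
\Lambda(\omega)=\int_0^1\mu\{s:d(\omega,s)<t\}\frac{dt}{t}\le3\int_0^1\mathcal N(\omega\cdot U,t)\,dt .
\end{equation}

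We first build one cluster of vertices. Let $\omega^0\in S^1$, let $J$ be a neighborhood of $\{\pm\omega^0\}$, and let $\kappa,\delta\in(0,1)$. We claim that there are an integer $P$ and a finite set $A\subset\{|x|\le\rho\}$ such that $\ell:=\kappa/P\le\rho\le\delta$ and, for all $\omega$,
\begin{equation}\label{E:cluster}
\omega^0\cdot A=\{i\ell2^{-P}:0\le i<2^P\},\qquad\int_0^{2\rho}\mathcal N(\omega\cdot A,t)\,dt\le\delta+2\kappa\mathbf 1_J(\omega).
\end{equation}
Use coordinates in which $\omega^0=(1,0)$. Choose $\Theta>0$ so that $|\omega_1|\le\Theta|\omega_2|$ outside $J$. Put $h=\delta/4$ and $v_i=(1,\min\{\Theta,-\Theta+(i-1)h\})$, and let $m$ be the first index with $v_m=(1,\Theta)$. Set
$$A=\Big\{\ell\sum_{i=1}^Pb_i2^{-i}v_i:\ b_i\in\{0,1\}\Big\},\qquad\rho=(1+\Theta)\ell .$$
If $|\omega_1|\le\Theta|\omega_2|$, then $(*)$ applies with $m_i=1$ and some $p\le m$. So $\omega\cdot A$ is covered by at most $2^m$ intervals of total length at most $\ell L$, where $L=\delta/2$. Otherwise $\omega\in J$ and $|v_i\cdot\omega|\le2$, and the same holds with $L=2$. Thus $\mathcal N(\omega\cdot A,t)\le\min\{2^P,2^m+\ell L/t\}$. Splitting the integral in \eqref{E:cluster} at $t=\ell2^{-P}$, we bound it by
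$$\ell+2^{m+1}\rho+\ell L\log\big(2^{P+1}(1+\Theta)\big).$$
This tends to $\kappa L\log2$ as $P\to\infty$, which proves the claim.

Now let $\omega^q$, $q\ge1$, be dense in $S^1$. For each $q$, choose directions $\omega^{qj}\to\omega^q$ and neighborhoods $J_{qj}$ of $\{\pm\omega^{qj}\}$ that are disjoint for different $j\ge1$. Let $A_{qj}$ be the corresponding clusters with $\kappa=2^{-q}$ and $\delta=2^{-q-j}$, and let $U$ be their union. This set is countable and compact, because the clusters contain the origin and shrink to it. For a given $t$, one interval of length $t$ covers the projections of all clusters with $2\rho\le t$. So \eqref{E:cover} and \eqref{E:cluster} give
$$\Lambda\le3\Big(1+\sum_{q,j}2^{-q-j}+2\sum_q2^{-q}\Big)=12 .$$

Suppose that $f\in\Sch$ has zero data on $U$, and normalize it so that $|F|\le1$. Fix $q$ and $N$. For the cluster $A_{qj}$ we have $P\ell=2^{-q}$, and $\ell\to0$ as $j\to\infty$. The function $F(\omega^{qj},\cdot)$ vanishes on the progression in \eqref{E:cluster}, and its $N$th derivative is bounded uniformly in $j$. For large $j$, interpolation at $N$ consecutive nodes gives $|F(\omega^{qj},s)|\le C_N2^{-PN}$ on $[0,\ell]$. By subharmonicity, for $y=\im z>0$,
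$$\log|F(\omega^{qj},z)|\le(\log C_N-PN\log2)\,\frac1\pi\int_0^\ell\frac{y\,ds}{|s-z|^2}.$$
Since $f\in\Sch$, the function $F$ is continuous in $\omega$. Letting $j\to\infty$, we get
$$\log|F(\omega^q,z)|\le-N\,\frac{2^{-q}y\log2}{\pi|z|^2}.$$
As $N$ is arbitrary, $F(\omega^q,\cdot)=0$. So $\hat f$ vanishes on a dense set of rays, and $f=0$. \qed

\subsection{Proof of Proposition \ref{P:large}}\label{SS:large}

Let $m=k+1-n\ge0$. On the closed upper half-plane, put $\phi(z)=z^m$ if $m$ is not an integer, and $\phi(z)=z^m\log z$ if it is. Let
$$G(\xi,z)=\int_{\R^n}f(x)\,\phi(z-x\cdot\xi)\,dx,\qquad\xi\ne0 .$$
This is the convolution of $\phi$ with a Schwartz function that depends smoothly on $\xi$. Hence $G$ is smooth on $(\R^n\setminus\{0\})\times\R$. For $u\in U$ we have $D^kf(u,\cdot)=0$. Polar coordinates centered at $u$ then show that $G(\xi,u\cdot\xi)=0$ if $m$ is not an integer. If $m$ is an integer, they show that
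$$G(\xi,u\cdot\xi)=P_u(\xi):=\int_{\R^n}f(x)\,((u-x)\cdot\xi)^m\log|x-u|\,dx .$$

We claim that whenever $G$ is smooth and each $G(\xi,u\cdot\xi)$, $u\in U$, is a homogeneous polynomial $P_u$ of degree $m$, there is one polynomial $P(\xi,s)$ of degree at most $m$ with $P(\xi,u\cdot\xi)=P_u(\xi)$ for all $u\in U$. We use induction, starting from $m=-1$, where all these polynomials are zero. Fix $u_0\in U$. The function
$$G_1(\xi,s)=\frac{G(\xi,s)-P_{u_0}(\xi)}{s-u_0\cdot\xi}$$
is smooth. For $u\ne u_0$, the polynomial $P_u-P_{u_0}$ vanishes on $(u-u_0)^\perp\setminus\{0\}$. Since $n\ge2$, it is divisible by $(u-u_0)\cdot\xi$. Thus $G_1$ satisfies the hypothesis on $U\setminus\{u_0\}$ with degree $m-1$. If $P_1$ is the resulting polynomial, then $P=P_{u_0}+(s-u_0\cdot\xi)P_1$ proves the claim. For noninteger $m$ we take $P=0$.

For $\omega\in S^{n-1}$, the holomorphic function $(G-P)(\omega,z)/(z+i)^{m+1}$ is bounded and continuous on the closed half-plane, Lipschitz on $\R$, and zero on $\omega\cdot U$. The proof of \eqref{E:error} applies to it, with $G_\eps=0$. So it vanishes identically when $\Lambda(\omega)=\infty$. Differentiating $G=P$ in $z$ a total of $\lfloor m\rfloor+1$ times, we obtain
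$$\int_{\R^n}f(x)(z-x\cdot\omega)^{-b}dx=0,\qquad b=\lfloor m\rfloor+1-m>0,\quad\im z>0 .$$
The left side is a nonzero multiple of $\int_0^\infty\hat f(t\omega)t^{b-1}e^{itz}dt$. Hence $\hat f$ vanishes on almost every ray, and $f=0$. \qed

\section{Conclusions and Remarks}\label{S:rem}

Condition \eqref{E:cond} describes exactly the vertex sets from which the cone transform can be inverted in the sense of Theorem \ref{T:main}, and formula \eqref{E:inv} applies to all of them. The condition does not depend on the weight. We close with three remarks.

\begin{itemize}
\item The cone data and the divergent beam data at a vertex determine each other. Hence the inversion formula and the injectivity criteria hold for $D^k$ as well. This includes the fan beam and cone beam transforms of X-ray tomography, where $k=0$.

\item Formula \eqref{E:inv} performs an analytic continuation, and we claim no Lipschitz stability for it. If the values $g_{u_j}(\omega)$ are known with error at most $\delta$, the proof of \eqref{E:error} gives the same bound with $B(\omega)+\delta/(2\eps)$ in place of $B(\omega)$. So $\eps$ acts as a regularization parameter.

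\item We have not described all sets of plain injectivity, with no continuity requirement, for $\Sch$ or $C_c^\infty(\R^n)$. Theorem \ref{T:curves} does this on curves. Among bounded sets, Theorem \ref{T:size} leaves open only the incomplete ones with $\sum M_j=\infty$, and these necessarily satisfy $\sum M_j/j<\infty$. Proposition \ref{P:ex}(2) shows that, for such sets, injectivity can hold even when $\Lambda$ is bounded.
\end{itemize}

\end{document}
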